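\documentclass[letterpaper]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\nd}{\langle \mathbf{d} \rangle_{\mu}}

\title[Large Genus Asymptotics on Witten--Kontsevich Cycles]{Large Genus Asymptotics for Intersection Numbers on All Witten--Kontsevich Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large genus behavior of the intersection numbers of $\psi$-classes with the Witten--Kontsevich cycles, which parameterize ribbon graphs with prescribed odd valencies. Our estimate is uniform in the cycle, the number of marked points, and the exponents. For the cycle of trivalent graphs, it sharpens a theorem of Aggarwal. We also show that these numbers are always positive, and we give an expansion for them with exponentially small error. The proofs use the expansion of Kontsevich's matrix integral in Schur $Q$-functions, together with a stability estimate for the BKP equation.
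\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends the large genus asymptotics for $\psi$-class intersection numbers from the fundamental class of the moduli space of curves to Witten--Kontsevich cycles of any codimension. Sections \ref{Correlators} and \ref{Cycles} give the background, and Section \ref{Results} contains the statements.

\subsection{Intersection Numbers in Large Genus}
\label{Correlators}

For $\bd = (d_1, \ldots, d_n) \in \mathbb{Z}_{\ge 0}^n$ with sum $3g + n - 3$, write $\langle \tau_{\bd} \rangle = \int_{\overline{\mathcal{M}}_{g,n}} \prod_i \psi_i^{d_i}$. Aggarwal \cite[Theorem 1.5]{Agg} proved that
\begin{equation}
\label{aggarwal}
\langle \tau_{\bd} \rangle = \frac{(6g + 2n - 5)!!}{24^g g! \prod_{i} (2d_i + 1)!!} \big( 1 + o(1) \big), \qquad \text{uniformly in $\bd$, if $n = o(g^{1/2})$}.
\end{equation}
This settled a conjecture of Delecroix--Goujard--Zograf--Zorich \cite{DGZZ}; the case when $n$ and $d_2, \ldots, d_n$ are fixed is due to Liu--Xu \cite{LX}. Lower order terms for fixed $n$ were then studied by Guo--Yang \cite{GY} and by Eynard--Garcia-Failde--Giacchetto--Gregori--Lewa\'{n}ski \cite{EGGGL}.

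The closest earlier work to ours is that of Guo--Yang--Zagier \cite{GYZ}, which builds on \cite{Agg, GNYZ}. With a different main term, they obtain \eqref{aggarwal} for every $n$, with relative error $O(g^{-1})$, if no $d_i$ vanishes. If $r$ of the $d_i$ vanish, they approximate the normalized intersection number by a product that decays like a Gaussian in $r g^{-1/2}$, with additive error $O(g^{-1/2})$. This gives an asymptotic equivalent only when $r = O(\sqrt{g \log g})$.

\subsection{Witten--Kontsevich Cycles}
\label{Cycles}

The space $\mathcal{M}_{g,n} \times \mathbb{R}_{>0}^n$ has a cell decomposition indexed by ribbon graphs of genus $g$ with $n$ labeled faces. Let $\mu = (\mu_1, \ldots, \mu_V)$ be a partition of $2E$ into odd parts, with
\begin{equation}
\label{euler}
V - E + n = 2 - 2g.
\end{equation}
If each $\mu_j \ge 3$, then the cells whose graphs have vertex valencies $\mu$ form a cycle of real codimension $\sum_j (\mu_j - 3)$, called a \emph{Witten--Kontsevich cycle}. On $\mathcal{M}_{g,n}$, these cycles are dual to polynomials in the $\kappa$-classes, by Igusa \cite{Igu} and Mondello \cite{Mon}.

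Following Kontsevich \cite[Section 3.3]{Kon}, let $\langle \tau_{\bd} \rangle_{\mu}$ denote the integral of $\prod_i \psi_i^{d_i}$ over this cycle, where $\sum_i (2d_i + 1) = E$. His definition also permits univalent vertices, and we allow them throughout. These numbers are characterized by Kontsevich's identity (see also \cite{AC, DGY}),
\begin{equation}
\label{kontsevich}
\sum_{\bd} \langle \tau_{\bd} \rangle_{\mu} \prod_{i = 1}^n \frac{(2d_i - 1)!!}{\Lambda_i^{2d_i + 1}} = \sum_{G} \frac{2^{V/2}}{|\Aut G|} \prod_{e} \frac{1}{\Lambda_{e'} + \Lambda_{e''}}.
\end{equation}
Here $G$ ranges over connected ribbon graphs with valencies $\mu$ and $n$ labeled faces, and $e', e''$ are the faces on the two sides of the edge $e$. If $2g + n \le 2$, we take \eqref{kontsevich} as the definition.

For $\mu = (3, \ldots, 3)$ we recover $\langle \tau_{\bd} \rangle$. For general $\mu$, these numbers are the coefficients in the formula of Duryev--Goujard--Yakovlev \cite{DGY} for completed Masur--Veech volumes of odd strata of quadratic differentials. (The large genus limit of those volumes was found by M\"{o}ller--Prado \cite{MP} by another route.) By Di Francesco--Itzykson--Zuber \cite{DFIZ}, each $\langle \tau_{\bd} \rangle_{\mu}$ is a polynomial in ordinary intersection numbers. However, that polynomial has terms of both signs and grows with the codimension, so the results of Section \ref{Correlators} do not directly give estimates uniform in $\mu$.

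\subsection{Results}
\label{Results}

We use the following normalization.

\begin{definition}
\label{normalization}
Let $g \ge 0$, $n \ge 1$, $\mu$, and $\bd$ be as in Section \ref{Cycles}, and set $\rho = (2d_1 + 1, \ldots, 2d_n + 1)$. Let $p_a$ and $m_a$ be the multiplicities of $a$ in $\rho$ and in $\mu$, and let $z_{\mu} = \prod_a a^{m_a} m_a!$. Define
\[
\nd = \frac{2^{2g - 1 + V/2} z_{\mu} \prod_{i} (2d_i + 1)!!}{(2E - 1)!!} \langle \tau_{\bd} \rangle_{\mu}.
\]
Let $r = p_1 + m_1$ be the total number of vanishing exponents and univalent vertices. Set $\Omega = 0$ if $r = 0$, and otherwise set
\[
\Omega = \frac{(1 + \alpha \beta) m_1^2 + (1 + \beta) (2 m_1 p_1 + \beta p_1^2)}{4E (1 - \alpha \beta^2)}, \qquad \text{where} \quad \alpha = \frac{3p_3}{E}, \quad \beta = \frac{3m_3}{2E}.
\]
\end{definition}

Our first result holds in every genus. It is a two-sided counterpart of \cite[Proposition 1.2]{Agg} and is proved in Section \ref{Exponential}.

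\begin{prop}
\label{exponential}
There is an absolute constant $C > 1$ such that $C^{-(g + r)} \le \nd \le C^{g + r}$ for all $g$, $n$, $\mu$, and $\bd$. In particular, $\langle \tau_{\bd} \rangle_{\mu} > 0$.
\end{prop}

The main theorem, proved in Section \ref{ProofMain}, places no condition on the number of marked points, the cycle, or the exponents.

\begin{thm}
\label{main}
There is an absolute constant $C > 1$ such that, for all $g \ge 1$ and all $n$, $\mu$, and $\bd$,
\[
\big| \log \nd + \Omega \big| \le C \left( \frac{r + 1}{g} + \frac{r^3}{g^2} \right).
\]
\end{thm}

We will see that $0 \le \Omega \le r^2 / (4g - 4)$ for $g \ge 2$. Thus, uniformly in all other data,
\[
\nd = 1 + O(g^{-1}) \ \text{ if $r = 0$}; \qquad \nd \to 1 \ \text{ if $r = o(g^{1/2})$}; \qquad \nd \sim e^{-\Omega} \ \text{ if $r = o(g^{2/3})$}.
\]

\begin{rem}
Suppose $\mu = (3, \ldots, 3)$. Then $\Omega = r^2 / (2E - 6p_3)$, and the ratio of $\langle \tau_{\bd} \rangle$ to the main term in \eqref{aggarwal} is $\nd / \langle 0^{n - 1}, 3g + n - 3 \rangle_{\mu}$. So Theorem \ref{main} gives \eqref{aggarwal} with error $O(n^2 / g)$. It also recovers \cite[Theorem 1]{GYZ}, and it extends the Gaussian asymptotic of \cite{GYZ} to $r = o(g^{2/3})$.
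\end{rem}

\begin{rem}
The error $O(g^{-1})$ and the range $r = o(g^{2/3})$ are both optimal. Take $\mu = (3, \ldots, 3)$ and $\bd = (0^r, 3g + r - 2)$, so that $\langle \tau_{\bd} \rangle = 1 / (24^g g!)$. Stirling's formula gives $\nd = 1 - \frac{29}{72g} + O(g^{-2})$ for $r = 0$, and
\[
\log \nd + \Omega = - \frac{r^3}{54 g^2} + O \left( \frac{r + 1}{g} + \frac{r^4}{g^3} \right), \qquad \text{for $r \le g$}.
\]
\end{rem}

The next theorem, proved in Section \ref{Expansion}, allows $r$ to be linear in $g$ and has an exponentially small error. The polynomials $P_k$ in it are given in Definition \ref{pk}. They depend only on the $p_a$ with $a \le k$ and the $m_a$ with $a \le 2k$. For instance, $P_0 = 1$ and $P_1 = (1 - m_1)(p_1 + m_1 / 2 - 2)$.

\begin{thm}
\label{expansion}
For any $\theta \in [\frac{1}{2}, 1)$ and $\delta > 0$, there is a constant $c > 0$ such that, if $1 + r + \log n \le cg$, then
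\[
\Bigg| \nd - \sum_{0 \le k < (1 - \theta) E} \frac{P_k}{(2E - 1)(2E - 3) \cdots (2E - 2k + 1)} \Bigg| \le \theta^{2g} e^{\delta g}.
\]
\end{thm}

By Theorem \ref{main}, the same bound holds for the relative error, after decreasing $c$. For $\theta = \frac{1}{2}$ it equals $4^{-g} e^{\delta g}$. When $r$ exceeds a small multiple of $g$, we do not obtain an asymptotic equivalent; there our results determine $\nd$ only up to a factor $e^{O(r)}$.

The proofs do not use the Virasoro constraints, on which \cite{Agg, GYZ} rely. We start from the expansion of the generating series in Schur $Q$-functions \cite{DFIZ, Joz, MM}. The partitions with a long first row sum exactly to the series in Theorem \ref{expansion}. We bound the others by estimating spin characters, and we use the BKP equation to carry this bound to large $r$. The role of partitions with a long row is familiar from the enumeration of coverings \cite{LS}. The resulting series is in the spirit of Bender's expansions \cite{Ben} and of the one-instanton expansion in \cite{EGGGL}. Cauchy estimates with tuned radii are also used in \cite{MP}, for a different tau function.

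Section \ref{Preliminaries} collects notation and known facts. Section \ref{Exponential} derives a positive recursion and Proposition \ref{exponential}. Section \ref{Asymptotics} reduces Theorem \ref{main} to Theorem \ref{expansion} and an evaluation of the sum appearing there. These two steps occupy Sections \ref{Expansion} and \ref{Summing}.

\section{Preliminaries}
\label{Preliminaries}

We fix notation in Section \ref{Notation}, recall the Schur $Q$-functions in Section \ref{Schur}, and relate them to the $\nd$ in Section \ref{Partition}.

\subsection{Notation and Estimates}
\label{Notation}

The letters $C$ and $c$ denote positive constants that may change between occurrences. The indices $a$ and $b$ are always positive and odd, and $(x)_k = x(x - 1) \cdots (x - k + 1)$.

A \emph{type} is a pair $(\rho, \mu)$ of partitions into odd parts with $|\mu| = 2|\rho| = 2E > 0$, whose genus $g$, defined by \eqref{euler}, is nonnegative. Its \emph{core} is obtained by deleting all parts equal to $3$. Its \emph{mass} is $M = E - p_3 - m_3$, which is one third of the sum of the parts of the core. If the core has $L$ parts, then $2g - 2 = M - L$ and $3M \ge r + 5(L - r)$. Hence
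\begin{equation}
\label{mass}
2g - 2 \le M \le 5g - 5 + 2r; \qquad r \le 3M; \qquad M \le E \le 3M + 3 \min \{ p_3, m_3 \}.
\end{equation}
The inequality of arithmetic and geometric means gives $\alpha \beta^2 \le (1 - M/E)^3$, so
\begin{equation}
\label{omegabound}
0 \le \Omega \le \frac{r^2}{2M}, \qquad \text{if $M \ge 1$}.
\end{equation}

Set $\omega_k = (2k - 1)!! / 2$, so that $\frac{1}{2} (2k/e)^k \le \omega_k \le (2k/e)^k$. We have
\begin{equation}
\label{stirling}
\frac{\omega_E}{54^{p_3} p_3! m_3!} = \varkappa E^{M - 1} e^{O((M + 1)^2 / E)},
\end{equation}
where $\varkappa = e^{O(M + 1)}$ depends only on the core. Indeed, this is Stirling's formula if $(p_3, m_3, M)$ is replaced by $(E/3, 2E/3, 0)$. The general case follows since $\Gamma(N + 1) / \Gamma(N - s + 1) = N^s e^{O(s(s + 1)/N)}$ for $0 \le s \le N$ and $N \ge \frac{1}{3}$.

We work with power series in the variables $\hbar$, $T_a$, and $S_a$. Given a nonnegative \emph{radius} for each variable, denoted by the same letter, let $\| f \|$ be the sum of the absolute values of the terms of $f$ at these radii. Then $\| f f' \| \le \| f \| \| f' \|$. Moreover, $\| f \|$ is convex in each radius $X$, with derivative $\| \partial_X f \|$. Therefore,
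\begin{equation}
\label{cauchy}
\| f \|_X + h \| \partial_X f \|_X \le \| f \|_{X + h}, \qquad \text{for $h \ge 0$}.
\end{equation}

\subsection{Schur \texorpdfstring{$Q$}{Q}-Functions}
\label{Schur}

The following facts are in \cite[Section III.8]{Mac} and \cite{Jing}. Let $\xi(T, u) = \sum_a T_a u^a$, and define operators $\phi_k$ on $\mathbb{Q}[T_1, T_3, \ldots]$ by
\[
\phi(u) = \sum_{k \in \mathbb{Z}} \phi_k u^k = e^{\xi(T, u)} \exp \bigg( - \sum_a \frac{2}{a} u^{-a} \partial_{T_a} \bigg).
\]
They satisfy $\phi_0 1 = 1$, $\phi_k 1 = 0$ for $k < 0$, and
\begin{equation}
\label{clifford}
\phi_k \phi_l + \phi_l \phi_k = 2 (-1)^k \mathbf{1}_{k + l = 0}; \qquad [\partial_{T_a}, \phi_k] = \phi_{k - a}.
\end{equation}
For $\nu \in \mathbb{Z}^{\ell}$, set $Q_{\nu} = \phi_{\nu_1} \cdots \phi_{\nu_{\ell}} 1$. Expanding in the region $|w_1| > \cdots > |w_{\ell}|$, we have
\begin{equation}
\label{qseries}
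\sum_{\nu \in \mathbb{Z}^{\ell}} Q_{\nu}(T) w^{\nu} = \prod_{i < j} \frac{w_i - w_j}{w_i + w_j} \prod_i e^{\xi(T, w_i)}.
\end{equation}
The $Q_{\lambda}$ indexed by strict partitions form a basis. For the bilinear form $(Q_{\lambda}, Q_{\nu}) = 2^{\ell(\lambda)} \mathbf{1}_{\lambda = \nu}$, the adjoint of $\phi_k$ is $(-1)^k \phi_{-k}$. We also have $Q_{\lambda} = \Pf (Q_{(\lambda_i, \lambda_j)})_{i < j}$, where a zero is appended to $\lambda$ if its length is odd.

For any finitely supported array $(A_{kl})_{k > l \ge 0}$, the sum $\sum_{\lambda} \Pf (A_{\lambda_i \lambda_j}) Q_{\lambda} = \exp ( \sum A_{kl} \phi_k \phi_l ) 1$ is a tau function of the BKP hierarchy \cite{DJKM, You}. The first equation of this hierarchy states that its logarithm $U$ satisfies $\mathcal{B}(U) = 0$, where $\partial_a = \partial_{T_a}$ and
\begin{equation}
\label{bkp}
\mathcal{B}(U) = (\partial_1^6 + 9 \partial_1 \partial_5 - 5 \partial_1^3 \partial_3 - 5 \partial_3^2) U + 30 (\partial_1^2 U) (\partial_1^4 U - \partial_1 \partial_3 U) + 60 (\partial_1^2 U)^3.
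\end{equation}

\subsection{The Partition Function}
\label{Partition}

For a series $f$, let $f[\rho, \mu]$ be the coefficient of $\hbar^{|\rho|} \prod_a T_a^{p_a} S_a^{m_a} / (p_a! m_a!)$. Let $F$ be the series supported on types with
\[
F[\rho, \mu] = \omega_E \nd, \qquad \text{and set} \qquad Z = e^F.
\]
Let $X$ be a random Hermitian matrix with density proportional to $\exp(- \tr (\Lambda X^2) / 2 \hbar)$. By \eqref{kontsevich} and Wick's formula, $Z$ is the formal expectation of $\exp(\sum_b S_b \tr X^b)$ when $T_a = \frac{2}{a} \tr \Lambda^{-a}$.

Write $Q_{\nu}\{X\}$ for the value of $Q_{\nu}$ at $(\frac{2}{a} \tr X^a)_a$. Di Francesco--Itzykson--Zuber \cite{DFIZ} computed its expectation for strict $\nu$; see \cite{Joz, MM} for the formulation through $Q$-functions. It vanishes if $\nu$ has an odd part, and it equals $\hbar^{|\lambda|} Q_{\lambda}\{\Lambda^{-1}\} \prod_i (2\lambda_i - 1)!!$ if $\nu = 2\lambda$. The Cauchy identity $\exp(\sum_b S_b \tr X^b) = \sum_{\nu} 2^{-\ell(\nu)} Q_{\nu}(S) Q_{\nu}\{X\}$ then gives
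\begin{equation}
\label{zq}
Z = \sum_{\lambda \text{ strict}} \hbar^{|\lambda|} Q_{\lambda}(T) Q_{2\lambda}(S) \prod_i \omega_{\lambda_i}.
\end{equation}

\begin{definition}
\label{pk}
For a series $f$, let $\widetilde{f}$ be obtained by the substitutions $T_a \mapsto T_a - \frac{2}{a}$ and $S_a \mapsto S_a - \frac{2}{a}$. Define $P_k$ by taking the coefficient of $\hbar^k$ in $\widetilde{Z} / Z$ and replacing each power $T_a^j$ by $(p_a)_j$ and each $S_a^j$ by $(m_a)_j$.
\end{definition}

\section{Exponential Bounds on \texorpdfstring{$\nd$}{the Intersection Numbers}}
\label{Exponential}

Section \ref{Recursion} gives a recursion with nonnegative coefficients that removes one marked point. In Section \ref{Threes} we use it to sum over the parts equal to $3$, and in Section \ref{ProofExponential} we deduce Proposition \ref{exponential}. We set $\hbar = 1$ wherever it is not displayed.

\subsection{A Positive Recursion}
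\label{Recursion}

Set $\sigma_b^+ = (1 + x)^b - (1 - x)^b$ and $\sigma_b^- = (1 - x)^{-b} - (1 + x)^{-b}$. Both are odd series in $x$, with nonnegative coefficients and first term $2bx$.

\begin{lem}
\label{recursion}
We have $\partial_{T_a} Z = J_a Z$, where
\[
J_a = \frac{a!}{2^{a + 2}} [x^{a + 1} z^{2a}] \exp \bigg( \sum_b z^b \sigma_b^+ S_b \bigg) \exp \bigg( \sum_b \frac{2}{b} z^{-b} \sigma_b^- \partial_{S_b} \bigg).
\]
\end{lem}

\begin{proof}
Let $\pi(k) = (k - 1)(k - 3) \cdots (k - 2a + 1)$. The coefficient $[x^a] (1 + x)^k (1 - x)^{2a - k}$ is a polynomial in $k$ with leading term $(2k)^a / a!$. It vanishes for $k = 1, 3, \ldots, 2a - 1$, by the symmetry $x \mapsto x^{-1}$, so it equals $2^a \pi(k) / a!$. In the variables $S$, we have
\[
\phi(u) \phi(-v) = \frac{u + v}{u - v} \exp \bigg( \sum_b (u^b - v^b) S_b \bigg) \exp \bigg( \sum_b \frac{2}{b} (v^{-b} - u^{-b}) \partial_{S_b} \bigg).
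\]
Applied to a polynomial, the part of degree $2a$ in $(u, v)$ of this identity is an identity of Laurent polynomials. Setting $u = z(1 + x)$ and $v = z(1 - x)$ in it gives $J_a = \frac{1}{4} \sum_k (-1)^k \pi(k) \phi_k \phi_{2a - k}$. By \eqref{clifford} and $\pi(2a - k) = -\pi(k)$, the adjoint of $J_a$ satisfies
\begin{equation}
\label{adjoint}
[J_a^*, \phi_k] = \pi(k) \phi_{k - 2a}; \qquad J_a^* 1 = 0.
\end{equation}

Let $\mathcal{L} f = (Z, f)$, with the pairing taken in $S$. We must show that $\mathcal{L} J_a^* = \partial_{T_a} \mathcal{L}$. By \eqref{zq}, $\mathcal{L}$ sends $Q_{2\lambda}$ to $Q_{\lambda} \prod_i (2\lambda_i - 1)!!$ and annihilates the other basis elements. So \eqref{clifford} gives $\mathcal{L} \phi_{2k} = (2k - 1)!! \phi_k \mathcal{L}$ for all $k \in \mathbb{Z}$, where $(-2k - 1)!! = (-1)^k / (2k - 1)!!$. Since $\pi(2k) (2k - 2a - 1)!! = (2k - 1)!!$, the claim holds on $Q_{2\lambda}$, by \eqref{adjoint} and \eqref{clifford}.

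Now let $\nu$ have an odd part. As $\pi$ vanishes at $1, 3, \ldots, 2a - 1$, \eqref{adjoint} writes $J_a^* Q_{\nu}$ as a combination of $Q_{\nu'}$ in which $\nu'$ has odd entries, all of them positive. Both sides of the claim therefore vanish on $Q_{\nu}$.
\end{proof}

Dividing by $Z$, we obtain
\begin{equation}
\label{frecursion}
\partial_{T_a} F = \frac{a!}{2^{a + 2}} [x^{a + 1} z^{2a}] \exp \bigg( \sum_b z^b \sigma_b^+ S_b + F \Big( T, \big( S_b + \tfrac{2}{b} z^{-b} \sigma_b^- \big)_b \Big) - F(T, S) \bigg).
\end{equation}
By induction on $n$, all coefficients of $F$ are nonnegative. The case $n = 1$ of \eqref{frecursion} amounts to the known enumeration of one-face maps by vertex degrees; see \cite{CFF}.

\subsection{Summing Over Parts Equal to Three}
\label{Threes}

Fix a core, and for the type with this core and $p_3 = p$ set
\[
f_p = \frac{F[\rho, \mu]}{54^{p_3} p_3! m_3!},
\]
with $f_p = 0$ if there is no such type. Let $F_M$ be the part of $F$ of mass $M$. The next lemma replaces the dilaton equation.

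\begin{lem}
\label{polynomial}
If the core has mass $M \ge 1$, then $\sum_p f_p x^p$ is a polynomial of degree at most $M$ in $(1 - x)^{-1}$, and $(p + 1) f_{p + 1} \ge (p + M) f_p$. Moreover, with $x = 54 \hbar^3 T_3 S_3^2$,
\begin{equation}
\label{f0f1}
F_0 = - \frac{\log (1 - x)}{24}; \qquad F_1 = \frac{1}{36 S_3} \left( \frac{(S_1 + 3 \hbar T_1 S_3)^3}{1 - x} - S_1^3 \right).
\end{equation}
\end{lem}

\begin{proof}
Each term of $J_3$ has two or four factors $S_b$ or $\partial_{S_b}$, and it raises the sum of the indices by $6$. The terms containing $S_3$ at least twice sum to
\[
\frac{9}{4} S_3^2 + 27 S_3^2 \bigg( S_3 \partial_{S_3} + \sum_{b \ne 3} b S_b \partial_{S_b} \bigg).
\]
On a monomial of $Z$ or $F$, the operator in parentheses acts by $2E - 2m_3 = 2(p_3 + M)$. Keeping only its contribution in \eqref{frecursion} gives $(p + 1) f_{p + 1} \ge (p + M) f_p$.

Set $S_3 = 1$, $T_3 = x / 54$, and $y = (1 - x)^{-1}$, and write the mass $M$ part of $Z$ as $y^{1/24} Y_M$. Since $(1 - x) \partial_x = y \partial_y$, Lemma \ref{recursion} reads
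\[
54 (y \partial_y - M) Y_M = R_M,
\]
where $R_M$ comes from the terms of $J_3$ containing $S_3$ at most once. If such a term has $j$ factors $\partial_{S_3}$, then it raises the mass by at least $j + 1$. It acts on the coefficient of each core by a polynomial of degree $j$ in $x \partial_x = (y^2 - y) \partial_y$. Thus $Y_0 = 1$ and, by induction, $R_M$ is a polynomial in $y$ of degree less than $M$, so that $Y_M$ is one of degree at most $M$. Taking the logarithm proves the first claim and the formula for $F_0$.

Finally, $F_1 = Y_1$ and $R_1 = \frac{3}{2} S_1^3$. Since $J_1 = \frac{1}{4} S_1^2 + \sum_b (b + 2) S_{b + 2} \partial_{S_b}$, the value of $Y_1$ at $x = 0$ is $\frac{1}{36} \big( (S_1 + 3T_1)^3 - S_1^3 \big)$. Solving for $Y_1$ gives \eqref{f0f1}.
\end{proof}

\subsection{Proof of Proposition \ref{exponential}}
\label{ProofExponential}

We first prove bounds that are exponential in $E$.

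\begin{lem}
\label{crude}
Every type satisfies $100^{-E} E! \le F[\rho, \mu] \le C^E E!$.
\end{lem}

\begin{proof}
Let $N$ be the number of connected ribbon graphs with $V$ vertices, $E$ edges, and $n$ unlabeled faces. Setting each $\Lambda_i = 1$ in \eqref{kontsevich} and using nonnegativity gives $F[\rho, \mu] \le z_{\mu} n! N \prod_i \rho_i \le e^{3E} V! n! N$. Walking around a spanning tree encodes such a graph by a word of length $2E$ in three letters, together with the rooted one-vertex graph obtained by contracting the tree. The latter has $n$ faces and $k = E - V + 1$ edges. By Harer--Zagier \cite{HZ}, the sum of $t^{\# \text{faces}}$ over rooted one-vertex graphs with $k$ edges is $(2k - 1)!! \sum_j 2^j \binom{k}{j} \binom{t}{j + 1}$. Taking $t = n$ gives $N \le 9^E n^{-n} (2k - 1)!! 3^k 2^n$. The upper bound follows since $V! k! \le (E + 1)!$.

For the lower bound we induct on $n$. If $n = 1$, then \eqref{frecursion} gives $F[\rho, \mu] = 2^{-E - 2} E! [x^{E + 1}] \prod_i \sigma_{\mu_i}^+$. The last coefficient is a positive integer, as $V \le E + 1 \le 2E$ and $V \equiv E + 1 \pmod 2$.

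Let $n \ge 2$, and let $a$ be the smallest part of $\rho$. Then $a \le E/2$ and $V \le E$. Call $I \subseteq \{1, \ldots, V\}$ \emph{good} if $|I|$ is odd, $a - 2g \le |I| \le a$, and $b = \sum_{i \in I} \mu_i - 2a$ is positive. Deleting $a$ from $\rho$, and replacing the parts of $\mu$ indexed by $I$ with the single part $b$, produces a type $(\rho', \mu^I)$ of genus $g - (a - |I|)/2$. For odd $k \le a$ we have $[x^k] \sigma_b^- = 2 \binom{b + k - 1}{k} \ge 2b \max \{1, b/a\}^{k - 1}$. Keeping the terms of \eqref{frecursion} with a single first derivative of $F$ therefore yields
\[
F[\rho, \mu] \ge \frac{a!}{2^a} \sum_{I \text{ good}} w_I F[\rho', \mu^I], \qquad \text{where} \quad w_I = \max \Big\{ 1, \frac{b}{a} \Big\}^{a - |I|} \prod_{i \in I} \mu_i.
\]
As $32e < 100$, it suffices to show that $\sum_I w_I \ge (E / 16a)^a$. There are three cases.

If $a \ge E/16$, one good set is enough. The $\min \{a, V - 1\}$ largest parts form one: their sum is odd and at least $2a$, and $a \le E - n + 1 = 2g + V - 1$.

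Next suppose that any $a$ or fewer parts of $\mu$ have sum at most $E/2$. The parts greater than $1$ have sum at least $2E - V \ge E$, and any $a$ of them form a good set. Choosing them one at a time shows that $\sum_I w_I \ge (E/2)^a / a!$.

In the remaining case, $a < E/16$ and some set of at most $a$ parts has sum exceeding $E/2$. Discard from it the parts smaller than $E / 8a$, and then the smallest part if an even number remain. This leaves a set $I_0$ of odd size $j \le a$ and sum at least $3E/16$, so $b \ge E/16$. If $a - j \le 2g$, then $I_0$ is good and $w_{I_0} \ge (E / 16a)^a$. Otherwise $a \ge 3$ and $2g < a$, so $n \le E/3$ and $V \ge E/2$. Then $I_0$ has $\binom{V - j}{a - j} \ge (E / 2a)^{a - j}$ supersets of size $a$, and each is good with weight at least $(E / 8a)^j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exponential}]
If $M = 0$, then $f_p = 1 / 8E$ by \eqref{f0f1}. So, by \eqref{stirling} and \eqref{mass}, it suffices to show for every type with $M \ge 1$ and $p_3 = p$ that
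\begin{equation}
\label{fp}
c^M E^{M - 1} \le f_p \le C^M E^{M - 1}.
\end{equation}
By \eqref{mass}, we have $M! \binom{p + M - 1}{M - 1} = e^{O(M)} E^{M - 1}$. Since $E = p_3 + m_3 + M$, Lemma \ref{crude} gives $f_p = e^{O(M)} M!$ for all types with $p \le M$.

By Lemma \ref{polynomial}, $(1 - x)^M \sum_p f_p x^p$ is a polynomial of degree at most $M$. Its coefficients are thus at most $C^M M!$ in absolute value, and multiplying by $(1 - x)^{-M}$ gives the upper bound in \eqref{fp}. The same lemma shows that $f_p / \binom{p + M - 1}{M - 1}$ is nondecreasing in $p$. The smallest type with a given core has $p_3 = 0$ or $m_3 \le 1$, and hence $p_3 \le M$. This gives the lower bound.
\end{proof}

\section{Asymptotics for \texorpdfstring{$\nd$}{the Intersection Numbers}}
\label{Asymptotics}

In Section \ref{ProofMain} we derive Theorem \ref{main} from Theorem \ref{expansion} and Proposition \ref{sum}. Section \ref{Norms} contains an estimate used in the proofs of both. From now on we write $\mathcal{E} = (r + 1)/g + r^3 / g^2$.

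\subsection{Proof of Theorem \ref{main}}
\label{ProofMain}

The following proposition is proved in Section \ref{Summing}.

\begin{prop}
\label{sum}
There are absolute constants $\eta \in (0, \frac{1}{2})$ and $c > 0$ such that, if $1 + r \le cg$, then
\[
\sum_{0 \le k < \eta E} \frac{P_k}{(2E - 1)(2E - 3) \cdots (2E - 2k + 1)} = e^{-\Omega + O(\mathcal{E})}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} Assuming Theorem \ref{expansion} and Proposition \ref{sum}]
For $\theta = 1 - \eta$ and $\delta = \eta$, the error in Theorem \ref{expansion} is at most $e^{-\eta g}$. By \eqref{omegabound}, the sum in Proposition \ref{sum} is $e^{O(1 + r^2 / g)}$. Hence there is a constant $c_0 > 0$ such that the theorem holds if $1 + r \le c_0 g$ and $E \le e^{c_0 g}$.

We next remove the condition on $E$, assuming that $1 + r \le c_1 g$ for a small constant $c_1 \le c_0$. Fix the core. This fixes $g$, $r$, and $M \in [g, 6g]$, while $E$ runs through a progression of difference $3$. By Lemma \ref{polynomial}, $f_p$ is, for $p \ge 1$, a polynomial in $E$ of degree less than $M$. So \eqref{stirling} gives a polynomial $Y$ of degree less than $M$ with
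\[
\nd = Y(E^{-1}) e^{O(M^2 / E)}, \qquad \text{for $E \ge M^3$}.
\]
By the first paragraph, $Y(E^{-1}) = e^{O(1 + c_1^2 g)}$ for $M^3 \le E \le e^{c_0 g}$. Every point of $[0, M^{-3}]$ is within $3M^{-6}$ of one of these values of $E^{-1}$. On this interval, Markov's inequality for polynomials gives $\max |Y'| \le 2M^5 \max |Y|$. It follows that $\max |Y| \le e^{O(1 + c_1^2 g)}$.

Let $E_0$ be the last term of the progression below $e^{c_0 g}$. For $E > E_0$ and $c_1$ small, the bound on $Y'$ now gives $Y(E^{-1}) = Y(E_0^{-1}) (1 + O(g^{-1}))$. Also $\Omega = r^2 / 6M + O(r^2 / E)$ for $E \ge M^3$. So the estimate passes from $E_0$ to all larger $E$.

Finally, if $1 + r > c_1 g$, then $g + r = O(\mathcal{E})$. Since $\Omega \le 2r$ by \eqref{mass} and \eqref{omegabound}, the theorem follows in this case from Proposition \ref{exponential}.
\end{proof}

\subsection{Estimates for the Low Degree Terms of \texorpdfstring{$F$}{F}}
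\label{Norms}

For the rest of the paper we fix a type with $g \ge 2$, and $E$, $M$, $r$, $p_a$, $m_a$ refer to it.

\begin{definition}
For $A > 1$, a choice of radii is \emph{$A$-admissible} if
\[
E \hbar, \ \frac{T_3}{E}, \ \frac{S_3}{E} \in [A^{-1}, A]; \qquad 54 \hbar^3 T_3 S_3^2 \le e^{-3M / AE}; \qquad \sum_{a \ge 5} (T_a + S_a) \le AM.
\]
Let $F^{\eta}$ be the sum of the terms of $F$ of degree at most $\eta E$ in $\hbar$, and set
\[
\Phi = \widetilde{F^{\eta}} - F^{\eta}; \qquad \Phi_0 = -2 (\partial_{T_1} + \partial_{S_1}) F_1.
\]
\end{definition}

\begin{lem}
\label{norm}
For any $A > 1$ and any sufficiently small $\eta > 0$, there is a constant $C = C(A, \eta)$ with the following property. If the radii are $A$-admissible and $R = 1 + T_1 + S_1 \le \eta M$, then
\[
\| F^{\eta} \| \le C \Big( \log E + \frac{R^3}{M} \Big); \qquad \| \Phi \| + \| \Phi_0 \| \le \frac{C R^2}{M}; \qquad \| \Phi - \Phi_0 \| \le C \Big( \frac{R}{M} + \frac{R^3}{M^2} \Big).
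\]
\end{lem}

\begin{proof}
Consider a monomial of $F$ of degree $k \le \eta E$ in $\hbar$, mass $s$, and genus $g'$, containing $T_3^i S_3^j$. Then $k = i + j + s$, and $(i, j)$ is within $s$ of $(k/3, 2k/3)$. Hence
\begin{equation}
\label{decay}
54^i \hbar^k T_3^i S_3^j \le C^s E^{-s} e^{-Mk / AE}.
\end{equation}
Here and until $\eta$ is chosen, $C$ depends only on $A$. Expanding $\widetilde{F^{\eta}}$ replaces some of the factors $T_a$ or $S_a$ by $-2/a$. The terms in which some factor of index $3$ is replaced have total norm at most $Ck/E$ times that of the term in which none is. By \eqref{f0f1}, the monomials with $s = 0$ thus contribute $O(\log E)$ to $\| F^{\eta} \|$ and $O(M^{-1})$ to $\| \Phi \|$.

Let $s \ge 1$. Classify the terms by the number $u$ of remaining factors of index $1$, the number $v$ of remaining factors of index at least $5$, and the number $t$ of replaced factors of index other than $3$. Set $t' = 1$ if some factor of index $3$ is replaced, and $t' = 0$ otherwise. Then $F^{\eta}$ consists of the terms with $t + t' = 0$, and $\Phi$ of the others.

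The indices other than $3$ are at most $3s$. So, by \eqref{fp} and \eqref{decay}, the terms with given $(k, s, u, v, t, t')$ have total norm at most
\begin{equation}
\label{class}
\frac{C^s}{k} \Big( \frac{k}{E} \Big)^{s + t'} e^{-Mk / AE} \frac{R^u}{u!} \frac{(AM)^v}{v!} \frac{(12s)^t}{t!} \le \frac{C^s}{k} \Big( \frac{k}{E} \Big)^{s + t'} e^{-Mk / AE} \Big( \frac{M}{s} \Big)^{u + v} \Big( \frac{R}{M} \Big)^u.
\end{equation}
Let $\tau = \min \{ \eta, s/M \}$, so that $\tau \ge M^{-1}$. The sum of \eqref{class} over $k \le \eta E$ is at most $C^s \tau^w (R/M)^u$, where
\[
w = s + t' - u - v = 2g' - 2 + t + t'.
\]
By \eqref{mass}, we have $1 \le s \le 5g' - 5 + 2(u + t) \le \frac{5}{2} (w + u)$. Since $\tau \le \eta$ and $R/M \le \eta$, the remaining sums converge geometrically if $\eta$ is small.

The terms with $w \ge 1$ contribute $O(M^{-1})$. If $w \le 0$, then $u \ge 1 - w$, and the terms with given $w$ and $u \ge u_0$ contribute $O(M^{-w} (R/M)^{u_0})$. We have $w \ge -2$ in $F^{\eta}$ and $w \ge -1$ in $\Phi$, which proves the bounds on $\| F^{\eta} \|$ and $\| \Phi \|$.

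All terms of $\Phi$ satisfy the third bound, except those with $(w, u) = (-1, 2)$. These have $(g', s, t, t') = (0, 1, 1, 0)$, so they form the part of $\Phi_0$ of degree at most $\eta E$. By \eqref{f0f1} and \eqref{decay}, the degree $k$ part of $\Phi_0$ has norm at most $C R^2 E^{-1} e^{-Mk / AE}$, for every $k$. Thus $\| \Phi_0 \| \le CR^2 / M$, and the degrees $k > \eta E$ contribute $O(M^{-1})$.
\end{proof}

\section{The Large Genus Expansion}
\label{Expansion}

Here we prove Theorem \ref{expansion}. We bound the $Q$-functions in Section \ref{QBound} and apply the bound to \eqref{zq} in Section \ref{ProofExpansion}.

\subsection{A Bound for the \texorpdfstring{$Q$}{Q}-Functions}
\label{QBound}

The square roots in the next lemma keep the later estimates polynomial in $E$.

\begin{lem}
\label{qbound}
For any radii with $T_3 > 0$, any $\nu \in \mathbb{Z}^{\ell}$, and any $u_1 \ge \cdots \ge u_{\ell} > 0$,
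\[
\| Q_{\nu}(T) \| \le \prod_{i = 1}^{\ell} \frac{C e^{\xi(T, u_i)}}{u_i^{\nu_i} (T_3 u_i^3)^{1/2}}.
\]
\end{lem}

\begin{proof}
In \eqref{qseries}, the variables $T_a$ with $a \ne 3$ enter through a separate factor with nonnegative coefficients. We may therefore assume that they vanish and, by homogeneity, that $T_3 = 1$. The identity
\[
\frac{w_1 - w_2}{w_1 + w_2} = \frac{w_1^3 - w_2^3 - 2 w_1^2 w_2 + 2 w_1 w_2^2}{w_1^3 + w_2^3}
\]
shows that the only nonzero $Q_{(k, l)}$ with distinct $k, l \ge 0$ are, up to antisymmetry,
\[
Q_{(3i, 3j)} = \frac{i - j}{(i + j) i! j!}; \qquad Q_{(3i + 1, 3j + 2)} = \frac{2}{(i + j + 1) i! j!}.
\]
So, for strict $\lambda$, the Pfaffian $Q_{\lambda}$ is zero or splits into two blocks. After removing the factorials, the first block is Schur's Pfaffian, a product of factors $\frac{i - j}{i + j}$ of absolute value at most $1$. The second is a Cauchy determinant with entries $\frac{2}{i + j + 1}$. If its rows and columns are sorted, Cauchy's product formula bounds it by the product of its diagonal entries. Since $\Gamma(i + \frac{4}{3}) \Gamma(j + \frac{5}{3}) \le (i + j + 1) i! j!$, we get $|Q_{\lambda}| \le \prod_i 2 / \Gamma(\lambda_i / 3 + 1)$.

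For general $\nu$, \eqref{clifford} shows that $Q_{\nu}$ is zero or $\pm 2^h Q_{\lambda}$. Here $\lambda$ is obtained from $\nu$ by deleting the zeros, deleting $h$ pairs $(\nu_i, \nu_j) = (-m, m)$ with $i < j$ and $m > 0$, and reordering. We have $y^t / \Gamma(t + 1) \le C e^y y^{-1/2}$ for all $t \ge 0$ and $y > 0$. Apply this with $y = u_i^3$, taking $t = \nu_i / 3$ for the surviving entries and $t = 0$ for the deleted ones. The lemma follows, since $u_i^{-\nu_i} u_j^{-\nu_j} \ge 1$ for each deleted pair.
\end{proof}

\subsection{Proof of Theorem \ref{expansion}}
\label{ProofExpansion}

Let $Z_K$ be the sum of the terms of \eqref{zq} in which all parts of $\lambda$ are at most $K$, and take $K = \theta E$. Theorem \ref{expansion} follows from the next two lemmas upon dividing by $\omega_E$.

\begin{lem}
We have $F[\rho, \mu] = \sum_{0 \le k < E - K} \omega_{E - k} P_k + (\log Z_K)[\rho, \mu]$.
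\end{lem}

\begin{proof}
Splitting off the first row gives $Z - Z_K = \sum_{l > K} \omega_l \hbar^l \phi_l^T \phi_{2l}^S Z_{l - 1}$, where the superscripts indicate the variables. As $K \ge E/2$, we have modulo $\hbar^{E + 1}$ that
\[
F - \log Z_K \equiv \frac{Z - Z_K}{Z} \equiv \sum_{l > K} \omega_l \hbar^l [u^l v^{2l}] \frac{\phi^T(u) \phi^S(v) Z}{Z}.
\]
By homogeneity, the monomial $\hbar^{E - l} \prod_a T_a^{p_a} S_a^{m_a}$ occurs in the last fraction only with the factor $u^l v^{2l}$. So we may set $u = v = 1$, and the fraction becomes $e^{\sum_a (T_a + S_a)} \widetilde{Z} / Z$. The lemma follows because the $p$-th derivative of $e^X X^j$ at $0$ is $(p)_j$.
\end{proof}

\begin{lem}
For any $\delta > 0$ there is a constant $c > 0$ such that $\big| (\log Z_K)[\rho, \mu] \big| \le \omega_E \theta^{2g} e^{\delta g}$ whenever $1 + r + \log n \le cg$.
\end{lem}

\begin{proof}
Set $\chi = 2g - 2$ and $\gamma = \min \{ \delta, 1 \} / 20$. Constants may depend on $\delta$, and $c$ is chosen last. By \eqref{mass}, we may assume that $g \le M \le 6g$ and that $g^{-1} \log E$ is as small as needed. We work modulo $\hbar^{E + 1}$. Choose the radii $T_1 = S_1 = 1$ and
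\[
\hbar = \frac{e^{(1 - 5\gamma) \chi / E}}{2K}; \qquad T_a = \theta (p_a + \gamma \chi \mathbf{1}_{a \le 5}), \quad S_a = \theta (m_a + \gamma \chi \mathbf{1}_{a \le 5}), \quad \text{for $a \ge 3$}.
\]
By \eqref{mass}, $T_3$ and $S_3$ are of order $E$. By \eqref{euler},
\begin{equation}
\label{radiisum}
\sum_{a \ge 3} (T_a + S_a) \le K \Big( 1 - \frac{(1 - 4\gamma) \chi}{E} \Big).
\end{equation}
Since $54 \hbar^3 T_3 S_3^2 \le \big( 2\hbar (T_3 + S_3) \big)^3$, these radii are $A$-admissible for some constant $A$, and they remain so if $T_3$ and $S_3$ are increased by $\gamma \chi / 8$. Fix $\eta < \frac{1}{2}$ for which Lemma \ref{norm} holds, and set $H = \log Z_K - F^{\eta}$.

\emph{Step 1: $H$ is exponentially small.} Apply Lemma \ref{qbound} to $Q_{\lambda}(T)$ and $Q_{2\lambda}(S)$, with $u_i = (\lambda_i / K)^{1/3} \le 1$. By \eqref{radiisum}, a part $k$ of $\lambda$ contributes a factor of at most
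\[
\frac{C}{k} \Big( \frac{2k\hbar}{e} \Big)^k \Big( \frac{K}{k} \Big)^k \exp \Big( k - \frac{(1 - 4\gamma) \chi k}{E} \Big) \le \frac{C}{k}.
\]
Hence $\| Z_K \| \le \prod_{k \le K} (1 + C/k) \le E^C$. With Lemma \ref{norm}, this gives $\| Z_K e^{-F^{\eta}} - 1 \| \le E^C$. Every term of this series has degree greater than $\eta E$ in $\hbar$. Now multiply the radius of $\hbar$ by $e^{-\gamma \chi / E}$. The last norm becomes at most $E^C e^{-\gamma \eta \chi}$, and so $\| H \| \le \varepsilon$, where $\varepsilon = e^{-\gamma \eta g}$.

\emph{Step 2: Enlarging $S_1$ and $T_1$.} The coefficients of $Z_K$ in the basis $Q_{\nu}(S)$ are the Pfaffians of a single array, and the same is true in the basis $Q_{\nu}(T)$. By Section \ref{Schur}, $\mathcal{B}(F^{\eta} + H) = 0$ in either set of variables. We first take $\partial_a = \partial_{S_a}$.

Lemma \ref{norm} gives $\| F^{\eta} \| \le CM^2$ with the original radius of $\hbar$, the increased radii of $T_3$ and $S_3$, and $T_1 = S_1 = \eta M / 3$. By \eqref{cauchy}, the derivatives $\partial_1^2 F^{\eta}$, $\partial_1^4 F^{\eta}$, and $\partial_1 \partial_3 F^{\eta}$ therefore have bounded norm at the original radii of $\hbar$, $T_3$, $S_3$, as long as $T_1, S_1 \le \eta M / 6$. Since $H$ has no terms of degree at most $\eta E$, neither does $\mathcal{B}(F^{\eta})$. So only the nonlinear terms in \eqref{bkp} contribute to $\mathcal{B}(F^{\eta})$, and $\| \mathcal{B}(F^{\eta}) \| \le C \varepsilon$ at the reduced radius of $\hbar$.

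For $0 \le t \le c_1 g$, with $c_1$ a small constant, set the radius of $S_1$ to $t$ and decrease that of $S_5$ by $9t$. Let $\mathcal{N}(t) = \sum_{j = 0}^5 \| \partial_1^j H \|$ at these radii. Then $\mathcal{N}(0) \le C \varepsilon$ by Step 1. Since $H$ has degree at most $E$ in $S_3$, each application of $\partial_3$ to a derivative of $H$ multiplies the norm by at most $E / S_3 \le C$. So, while $\mathcal{N} \le 1$, the equation $\mathcal{B}(F^{\eta} + H) = 0$ gives $\| \partial_1^6 H + 9 \partial_1 \partial_5 H \| \le C (\mathcal{N} + \varepsilon)$. Consequently,
\[
\mathcal{N}'(t) \le \mathcal{N}(t) + \| \partial_1^6 H \| - 9 \| \partial_1 \partial_5 H \| \le C \big( \mathcal{N}(t) + \varepsilon \big).
\]
For small $c_1$, Gr\"{o}nwall's inequality yields $\| H \| \le C \varepsilon e^{C c_1 g} \le \varepsilon^{1/2}$ at $t = c_1 g$.

Keep these radii for $S$, and repeat the argument in the variables $T$, with $\varepsilon^{1/2}$ in place of $\varepsilon$. For small $c_1$, we obtain $\| H \| \le 1$ at radii with $T_1 = S_1 = c_1 g$, and with $T_a \ge \theta p_a$ and $S_a \ge \theta m_a$ for all $a \ge 3$.

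\emph{Step 3: Extracting the coefficient.} If $c \le c_1$, then $\| H \| \le 1$ when $T_a = \theta p_a$ and $S_a = \theta m_a$ for all $a$. The core has $O(M^{1/2})$ distinct parts. Using $p! \le 3 p^{1/2} (p/e)^p$ for $p \ge 1$, and $n + V = E - \chi$, we find
\[
\big| H[\rho, \mu] \big| \le (2\theta E)^E e^{-(1 - 6\gamma) \chi} (\theta e)^{\chi - E} E M^{C \sqrt{M}} \le 2 \omega_E \theta^{\chi} e^{6 \gamma \chi} E M^{C \sqrt{M}}.
\]
This is at most $\omega_E \theta^{2g} e^{\delta g}$ for small $c$. Since $F^{\eta}[\rho, \mu] = 0$, the lemma follows.
\end{proof}

\section{Summing the Expansion}
\label{Summing}

It remains to prove Proposition \ref{sum}. The sum there is obtained from $e^{\Phi}$ by replacing powers with falling factorials. It involves heavy cancellation when $r$ is much larger than $g^{1/2}$, so we follow the effect of this replacement on the exponent. Section \ref{Light} does this for all but at most three variables, and Section \ref{ProofSum} treats the rest.

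Throughout, $\eta$ is a small absolute constant, and $1 + r \le cg$ with $c$ small in terms of $\eta$. In particular, $g$ is large and $g \le M \le 6g$.

\subsection{Eliminating the Light Variables}
\label{Light}

The induction in the next lemma is modeled on Dobrushin's approach to cluster expansions \cite{Dob}.

\begin{lem}
\label{dobrushin}
Let $n_1, \ldots, n_N \ge 0$ be integers, and let $\mathcal{U} f = \prod_i (1 + \partial_i)^{n_i} f |_{X = 0}$, where $\partial_i = \partial_{X_i}$. Let $f$ be a series in $X_1, \ldots, X_N$ over a commutative Banach algebra. Suppose that, at the radii $2n_i$, we have $\| f \| < \infty$ and $\| \partial_i f \| \le \delta_i \le \frac{1}{2}$ for each $i$. Then $\mathcal{U} e^f = e^{\Psi}$, where $\| \Psi - \mathcal{U} f \| \le \sum_i n_i \delta_i^2$.
\end{lem}

\begin{proof}
The map $\mathcal{U}$ replaces $X_i^j$ by $(n_i)_j$, so it does not increase norms. We induct on $\sum_i n_i$, the case of sum zero being trivial. If $n_i > 0$, then $(1 + \partial_i) e^f = e^{f'}$, where $f' = f + \log (1 + \partial_i f)$. Decrease $n_i$ by one. At the new radii, $\| \partial_j f' \| \le \| \partial_j f \| + 2 \| \partial_i \partial_j f \|$, which is at most $\delta_j$ by \eqref{cauchy}. So the inductive hypothesis applies to $f'$. The lemma follows since $\| f' - (1 + \partial_i) f \| \le \delta_i^2$.
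\end{proof}

Call $T_a$ and $S_a$ \emph{light} if $a \ne 3$. Also call $T_3$ light if $p_3 \le E/100$, and $S_3$ light if $m_3 \le E/100$; in either case $E \le 4M$, by \eqref{mass}. Give each light variable the radius $2p_a$ or $2m_a$. For the other variables, take the radii
\begin{equation}
\label{radii2}
\hbar = \frac{e^{1 + M / 2E}}{2E}; \qquad T_3 = \frac{E}{3} e^{\alpha - 2}; \qquad S_3 = \frac{2E}{3} e^{\beta - 2}.
\end{equation}
The three values in \eqref{radii2} satisfy $54 \hbar^3 T_3 S_3^2 = e^{-3M / 2E}$, $T_3 \ge \max \{ p_3 / e, E/23 \}$, and $S_3 \ge \max \{ m_3 / e, E/23 \}$.

Let $f(*)$ be the value of a series $f$ at $\hbar = 1/2E$, $T_a = p_a$, $S_a = m_a$. In every monomial below, the exponents $(k, i, j)$ of $(\hbar, T_3, S_3)$ satisfy $3i \le k$ and $3j \le 2k$. For such a monomial $f$,
\begin{equation}
\label{weight}
\| f \| \ge |f(*)| e^{Mk / 2E + k - i - j} \ge |f(*)|.
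\end{equation}
Let $\mathcal{U}$ be as in Lemma \ref{dobrushin}, acting on the light variables, with the $n_i$ equal to their multiplicities.

\begin{cor}
\label{psi}
We have $\mathcal{U} e^{\Phi} = e^{\Psi}$, where $\| \Psi \| \le B = C (r + 1)^2 / M$ and $\Psi(*) = -\Omega + O(\mathcal{E})$.
\end{cor}

\begin{proof}
Our radii are bounded by $A$-admissible ones, for an absolute $A$, with $R = O(r + 1)$. This remains true if we increase one radius of index $1$ by $r + 1$, or one other light radius by $M/50$. So Lemma \ref{norm} and \eqref{cauchy} bound the derivatives of $\Phi$ and $\Phi_0$ by $C(r + 1)/M$ in the variables of index $1$, and by $C(r + 1)^2 / M^2$ in the other light variables. The multiplicities of the latter sum to $O(M)$. Lemmas \ref{dobrushin} and \ref{norm} thus give
\[
\| \Psi - \mathcal{U} \Phi_0 \| \le \frac{C (r + 1)^3}{M^2} + \| \Phi - \Phi_0 \| \le C \mathcal{E},
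\]
and the bound on $\| \Psi \|$ follows.

For integers $m \ge 0$ and $j \ge 1$ we have $0 \le m^j - (m)_j \le j (2m)^{j - 1}$. As $\Phi_0$ involves at most four light variables, the bounds on its derivatives give $(\mathcal{U} \Phi_0)(*) = \Phi_0(*) + O((r + 1)/M)$. Finally, at the point $*$ we have $3 \hbar S_3 = \beta$ and $54 \hbar^3 T_3 S_3^2 = \alpha \beta^2$, so \eqref{f0f1} gives $\Phi_0(*) = -\Omega$.
\end{proof}

\subsection{Proof of Proposition \ref{sum}}
\label{ProofSum}

To a monomial $\hbar^k T_3^i S_3^j$ of $e^{\Psi}$, attach
\[
\bz = \Big( \frac{k}{E}, \frac{k - 3i}{M}, \frac{2k - 3j}{M} \Big) \in \mathbb{R}_{\ge 0}^3; \qquad \Upsilon = \frac{E^k}{(E - \frac{1}{2})_k} \cdot \frac{(p_3)_i}{p_3^i} \cdot \frac{(m_3)_j}{m_3^j}.
\]
If $T_3$ or $S_3$ is light, then its exponent is zero and its factor in $\Upsilon$ is omitted. The series $\widetilde{Z} / Z$ and $e^{\Phi}$ agree up to degree $\eta E$. Hence the sum in Proposition \ref{sum} equals $\sum \Upsilon f(*)$, taken over the terms $f$ of $e^{\Psi}$ with $k < \eta E$. Write $|\bz| = |z_1| + |z_2| + |z_3|$.

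\begin{lem}
\label{multiplier}
There is a holomorphic function $q$ on $\{ \bz \in \mathbb{C}^3 : |\bz| < \frac{1}{100} \}$ with $|q(\bz)| \le C (|\bz|^2 + |\bz| / M)$, such that $\Upsilon = e^{M q(\bz)}$ whenever $|\bz| < \frac{1}{100}$. Moreover, $0 \le \Upsilon \le C e^{M |\bz| / 6}$ whenever $k \le E/4$. The constant $C$ does not depend on $\eta$.
\end{lem}

\begin{proof}
Let $\varphi(z) = z + (1 - z) \log (1 - z)$. Extend the falling factorials by the Gamma function, and regard $(k, i, j)$ as linear functions of $\bz$. Since $\Gamma'(z) / \Gamma(z) = \log z + O(|z|^{-1})$ for $\Re z \ge 1$, we have
\begin{equation}
\label{logupsilon}
\log \Upsilon = E \varphi(k/E) - p_3 \varphi(i / p_3) - m_3 \varphi(j / m_3) + O(|\bz|).
\end{equation}
If $T_3$ or $S_3$ is light, then $E \le 4M$, and each term present is $O(M |\bz|^2)$. Otherwise, $i / p_3$ and $j / m_3$ both equal $k/E + O(M |\bz| / E)$. Since $E - p_3 - m_3 = M$, the three terms again sum to $O(M |\bz|^2)$. This proves the first claim.

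For the second, replacing $(p_3, m_3)$ by $(E/3, 2E/3)$ can only increase $\Upsilon$. After this change, \eqref{logupsilon} holds for $k \le E/4$ with error $O(1)$. It gives $\log \Upsilon \le \varphi'(\frac{1}{4}) (k - i - j) + O(1)$, and we have $\varphi'(\frac{1}{4}) < \frac{1}{2}$ and $k - i - j \le M |\bz| / 3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sum}]
Let $\| \cdot \|_{\kappa}$ be the sum of $|f(*)| e^{\kappa M |\bz|}$ over the terms $f$ of a series. This norm is submultiplicative, and $\| \Psi \|_{1/3} \le B$ by \eqref{weight}. By Lemma \ref{multiplier}, the terms of $e^{\Psi}$ with $|\bz| \ge \eta$ contribute $O(e^{B - \eta M / 6})$ to the sum. They span an ideal, and we pass to the finite-dimensional quotient by it.

Let $D_l$ be the derivation multiplying a monomial by $z_l$. Write $\mathbf{D} = (D_1, D_2, D_3)$ and $D = D_1 + D_2 + D_3$. For $t \in [0, 1]$, define $\Psi_t$, with no constant term, by $e^{\Psi_t} = e^{t M q(\mathbf{D})} e^{\Psi}$. The remaining part of the sum is the value at $*$ of the truncation of $e^{\Psi_1}$. Writing $q = \sum_{\nu} q_{\nu} \bz^{\nu}$, we have
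\begin{equation}
\label{flow}
\partial_t \Psi_t = M \sum_{|\nu| \ge 1} q_{\nu} \nabla^{\nu} 1, \qquad \text{where} \quad \nabla_l = D_l + (D_l \Psi_t).
\end{equation}
By Lemma \ref{multiplier}, $|q_{\nu}| \le C_0^{|\nu|}$ for all $\nu$, and $|q_{\nu}| \le C_0 / M$ if $|\nu| = 1$. Here and below, $C_0$ denotes constants independent of $\eta$.

Set $\kappa(t) = \frac{1}{4} - \frac{t}{8}$, and let $h_1(t) = \| D \Psi_t \|_{\kappa(t)}$ and $h_2(t) = \| D^2 \Psi_t \|_{\kappa(t)}$. Then $h_1(0) \le 12B / M < \eta$. While $h_1 \le \eta$, each $\nabla_l$ has operator norm at most $2\eta$. Since $[D, \nabla_l]$ is multiplication by $D D_l \Psi_t$, we get $\| D \nabla^{\nu} 1 \|_{\kappa(t)} \le |\nu| (2\eta)^{|\nu| - 1} h_2$. By \eqref{flow}, the right derivative of $h_1$ is therefore at most
\[
C_0 (1 + \eta M) h_2 - \frac{M}{8} h_2 \le 0,
\]
if $\eta$ is small and $M$ is large. So $h_1(t) \le 12B / M$ on $[0, 1]$.

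It follows that $\| D^2 \Psi_t \|_{1/16} \le CB / M^2$. For $|\nu| \ge 2$, this gives $\| \nabla^{\nu} 1 \|_{1/16} \le C (2\eta)^{|\nu| - 2} (B + B^2) / M^2$. Integrating \eqref{flow}, we obtain in the quotient that
\[
\| \Psi_1 - \Psi \|_{1/16} \le \frac{C (B + B^2)}{M} \le C \mathcal{E}.
\]

Now view $\Psi_1$ as a polynomial supported on $|\bz| < \eta$. Then $\| \Psi_1 \|_{1/16} \le CB$, and Corollary \ref{psi} gives $\Psi_1(*) = -\Omega + O(\mathcal{E} + B e^{-\eta M / 3}) = -\Omega + O(\mathcal{E})$. Truncating $e^{\Psi_1}$ changes its value at $*$ by at most $e^{CB - \eta M / 16}$. The sum in the proposition is therefore
\[
e^{-\Omega + O(\mathcal{E})} + O \big( e^{CB - \eta M / 16} \big).
\]
The first term is at least $e^{-CB}$, and $B \le C c^2 M$. For small $c$, the second term is thus $O(g^{-1})$ times the first, which completes the proof.
\end{proof}

\end{document}
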